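\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}

\title{A direct proof of the criterion for estimating means\\
in graphical Gaussian models with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gehrmann and Lauritzen determined the equality constraints on the mean
of a colored graphical Gaussian model under which maximum likelihood and
least squares give the same estimator. We derive their theorem in a few
lines from the likelihood equations. One argument covers restrictions on
concentrations and on partial correlations, treats vertex and edge
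colors alike, and uses no auxiliary theorem.
\end{abstract}

\section{Introduction}

The question of when a Gaussian mean can be estimated without regard to
the covariance matrix is a classical one [e.g., \citet{kruskal},
\citet{szatrowski}]. This note concerns the graphical models of
\citet{hl}, in which a coloring of the dependence graph prescribes
equalities among concentrations (RCON) or partial correlations (RCOR).

Suppose the means are constant on the blocks of a partition $\cM$ of the
vertices. \citet[Theorem~2]{gl} showed that the block averages maximize
the likelihood, whatever the concentration matrix in the model, exactly
when (i) each block has a single vertex color and (ii) $\cM$ is
equitable, in the sense of \citet{sachs}, for each edge color.

Their proof is the only one known to us. It uses the theorem of
\citet{kruskal} to pass to invariant subspaces. It then reduces
invariance under the model to invariance under a set of generators, once
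for RCON and once for RCOR models; the second reduction expands the
concentration matrix in products of generators and invokes a criterion
of \citet{hl} for the two types to coincide. Finally it handles vertex
and edge generators separately, the latter by a result of \citet{cg}.

Here we observe that (i) and (ii) form a single condition on neighbor
counts, and that this condition can be read off the likelihood
equations. Sufficiency holds because residuals sum to zero on each
block, and necessity follows from one substitution.
Sections~\ref{sec:prelim}--\ref{sec:types} fix the setting, and
Section~\ref{sec:main} gives the proof. The later material is
supplementary.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Graph coloring}
Let $G=(V,E)$ be a finite simple undirected graph, and let $\cV$ and
$\cE$ be partitions of $V$ and $E$ into \emph{color classes}. We use the
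standard device of attaching to every vertex a loop that carries the
color of that vertex [see, e.g., \citet{cgik}]. For a color
$u\in\cV\cup\cE$, put $T^u_{\alpha\gamma}=1$ if an edge or loop of color
$u$ joins $\alpha$ to $\gamma$, and $T^u_{\alpha\gamma}=0$ otherwise.
Then
\[
d_u(\alpha,w)=\sum_{\gamma\in w}T^u_{\alpha\gamma}
\]
counts the vertices of $w\subseteq V$ that are joined to $\alpha$ in
color $u$.

\subsection{Partitions of the means}
Let $\cM$ be a partition of $V$ into \emph{blocks}. Write
$\alpha\equiv\beta$ if $\alpha$ and $\beta$ share a block, and
$\Omega(\cM)$ for the space of vectors that are constant on blocks.
Consider the condition
\begin{equation}\label{eq:count}
d_u(\alpha,w)=d_u(\beta,w)
\qquad\text{for all $\alpha\equiv\beta$ and all $w\in\cM$}.
\end{equation}
By definition, $(\cM,\cE)$ is \emph{vertex regular} if \eqref{eq:count}
holds for all $u\in\cE$. For $u\in\cV$, the count $d_u(\alpha,w)$ is $1$
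if $\alpha\in u\cap w$ and $0$ otherwise. Hence \eqref{eq:count} holds
for all $u\in\cV$ exactly when every block lies within a vertex color
class, which is written $\cM\leq\cV$. Conditions (i) and (ii) together
thus say that \eqref{eq:count} holds for every color.

\section{Maximum likelihood and least-squares estimation}

Let $y^1,\ldots,y^n$, $n\geq1$, be independent observations from
$\mathcal{N}_{|V|}(\mu,K^{-1})$, where $\mu\in\Omega(\cM)$ and
$K=(k_{\alpha\gamma})$. Denote their average by $\bar y$ and put
$S=n^{-1}\sum_i(y^i-\bar y)(y^i-\bar y)^T$. Apart from an additive
constant and a factor $n/2$, the log-likelihood is
\[
\ell(\mu,K)=\log\det K-\tr(KS)-(\bar y-\mu)^TK(\bar y-\mu).
\]
The least-squares estimator $\mu^*$ averages $\bar y$ over each block,
so the residual $r=\bar y-\mu^*$ sums to zero on each block.

For fixed $K$, the function $\ell$ is a strictly concave quadratic in
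$\mu$, and its maximizer $\hat\mu_K$ in $\Omega(\cM)$ is its only
stationary point there. Differentiating with respect to the common mean
of each block $w$, we find that $\hat\mu_K=\mu^*$ if and only if
\begin{equation}\label{eq:lik}
\sum_{\alpha\in V}r_\alpha\sum_{\gamma\in w}k_{\alpha\gamma}=0
\qquad\text{for all $w\in\cM$}.
\end{equation}

When $K$ is unknown, the identity $\hat\mu=\mu^*$ of \citet{gl} means
that $\hat\mu_K=\mu^*$ for every sample and every $K$ in the model; see
their Sections~3 and~5, and the restatement in
\citet[Proposition~4.3]{gehrmann}. We use it in the same sense, and
consider joint maximization in $(\mu,K)$ in Section~\ref{sec:joint}.

\section{Model types}\label{sec:types}

In both model types $K$ is symmetric and positive definite,
$k_{\alpha\gamma}=0$ unless $\alpha$ and $\gamma$ are joined, and the
diagonal of $K$ is constant on vertex color classes. The RCON model
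$\mathcal{S}^+(\cV,\cE)$ further requires the entries $k_{\alpha\gamma}$
to be constant on edge color classes. The RCOR model
$\mathcal{R}^+(\cV,\cE)$ requires this instead of the partial
correlations $-k_{\alpha\gamma}/\sqrt{k_{\alpha\alpha}k_{\gamma\gamma}}$.
We need two features that the definitions have in common.
\begin{enumerate}
\item[(A)] For any given $K$ in the model, the entry $k_{\alpha\gamma}$
of a joined pair depends only on the colors of $\alpha$, of $\gamma$ and
of the edge or loop joining them.
\item[(B)] For every color $u$, the model contains $I+\varepsilon T^u$
for all small $\varepsilon>0$.
\end{enumerate}
Only (B) for RCOR models calls for comment: the partial correlations of
$I+\varepsilon T^u$ all vanish if $u\in\cV$, and are $-\varepsilon$ on
$u$ and zero elsewhere if $u\in\cE$.

\section{Equality of the two estimators}

\subsection{The criterion for RCON and RCOR models}\label{sec:main}

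\begin{theorem}[Gehrmann and Lauritzen]\label{thm:main}
Let $\cK$ be either $\mathcal{S}^+(\cV,\cE)$ or
$\mathcal{R}^+(\cV,\cE)$, and let $\mu\in\Omega(\cM)$ and $K\in\cK$ be
unknown. Then, for any sample size,
\[
\hat\mu=\mu^*\quad\Longleftrightarrow\quad
\cM\leq\cV\ \text{ and }\ (\cM,\cE)\text{ is vertex regular}.
\]
\end{theorem}

\begin{proof}
Suppose \eqref{eq:count} holds for every color, and fix $K\in\cK$ and
blocks $v,w$, possibly equal. Each block has one vertex color, so by (A)
all edges or loops of color $u$ from $v$ to $w$ carry the same entry of
$K$, say $\kappa_u$ (put $\kappa_u=0$ if there are none). For
$\alpha\in v$ the inner sum in \eqref{eq:lik} is therefore
$\sum_u\kappa_u d_u(\alpha,w)$, which by \eqref{eq:count} is constant on
$v$. As $r$ sums to zero on $v$, the terms with $\alpha\in v$ cancel.
This is so for every $v$, and \eqref{eq:lik} follows.

Conversely, suppose $\hat\mu=\mu^*$, and take a color $u$, a block $w$
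and vertices $\alpha\equiv\beta$. Let every observation be
$e_\alpha-e_\beta$, the difference of the coordinate vectors, so that
$\mu^*=0$ and $r=e_\alpha-e_\beta$. By (B) we may put
$K=I+\varepsilon T^u$ in \eqref{eq:lik}. The matrix $I$ contributes the
sum of $r$ over $w$, which is zero, and what remains is
\[
\varepsilon\{d_u(\alpha,w)-d_u(\beta,w)\}=0.
\]
This is \eqref{eq:count}.
\end{proof}

\subsection{Joint maximization}\label{sec:joint}

One could also understand $\hat\mu$ as the mean component of a joint
maximizer of $\ell$ over $\Omega(\cM)\times\cK$. Sufficiency carries
over at once, since any such maximizer has the form
$(\hat\mu_{\hat K},\hat K)$. Necessity becomes a stronger assertion, not
addressed by the original proof, because $\hat K$ now depends on the
sample. The same substitution proves it once the sample is chosen to fit
$K$ exactly.

\begin{proposition}\label{prop:joint}
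Let $n>|V|$. Then a joint maximizer exists almost surely. If
\eqref{eq:count} fails for some color, then with positive probability no
joint maximizer has mean component $\mu^*$.
\end{proposition}

\begin{proof}
Almost surely the smallest eigenvalue $s$ of $S$ is positive. In terms
of the eigenvalues $\lambda_j$ of $K$,
\[
\ell(\mu,K)\leq\sum_j(\log\lambda_j-s\lambda_j)
-\|\bar y-\mu\|^2\min_j\lambda_j .
\]
On a set $\{\ell\geq c\}$ the $\lambda_j$ thus stay away from $0$ and
$\infty$, and $\mu$ is bounded. As $\cK$ is relatively closed among the
positive definite matrices, these sets are compact and the maximum is
attained.

Put $D=S+rr^T$. Applying $\log\lambda\leq\lambda-1$ to the eigenvalues
of $K'D$ gives, for every positive definite $K'$,
\begin{equation}\label{eq:bound}
\ell(\mu^*,K')=\log\det K'-\tr(K'D)\leq-\log\det D-|V|,
\end{equation}
with equality at $K'=D^{-1}$. Now let $u,\alpha,\beta$ violate
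\eqref{eq:count}. Take $K=I+\varepsilon T^u\in\cK$ and
\[
\bar y=\delta(e_\alpha-e_\beta),\qquad S=K^{-1}-\bar y\bar y^T,
\]
with $\delta>0$ so small that $S$ is positive definite. A sample with
these statistics is obtained as an affine image of any $n$ points that
affinely span $\mathbb{R}^V$. For this sample $\mu^*=0$ and $D=K^{-1}$,
while \eqref{eq:lik} fails by the calculation in
Theorem~\ref{thm:main}. Hence some $m\in\Omega(\cM)$ has
$\ell(m,K)>\ell(\mu^*,K)$, that is,
\[
\ell(m,K)>-\log\det D-|V|.
\]
With $(m,K)$ held fixed, this inequality persists on an open
neighborhood of the sample, which has positive probability. There, by
\eqref{eq:bound}, no pair $(\mu^*,K')$ is a maximizer.
\end{proof}

\section{Examples}

First let $\cV$ and $\cE$ be the vertex and edge orbits of a group of
automorphisms of $G$, so that $\mathcal{S}^+(\cV,\cE)$ is a permutation
symmetry (RCOP) model, and let $\cM=\cV$. A group element taking
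$\alpha$ to $\beta$ preserves every color and every block, which gives
\eqref{eq:count}. Thus $\hat\mu=\mu^*$, as in \citet[Corollary~1]{gl}.

Our second example shows that Proposition~\ref{prop:joint}, unlike
Theorem~\ref{thm:main}, needs some assumption on $n$, even when the
maximizer exists. Let $G$ consist of the edge $\{1,3\}$, the isolated
vertex $2$ and a four-cycle on $\{4,5,6,7\}$, with one vertex color and
one edge color $u$. Impose only $\mu_1=\mu_2$. Then \eqref{eq:count}
fails at $w=\{3\}$. Both model types consist of the matrices
$K=\theta(I+\tau T^u)$ with $\theta>0$ and $t=\tau^2<1/4$, and
$\det K=\theta^7(1-t)(1-4t)$. For a single observation $y$ with
$y_1\neq y_2$, completing squares gives
\[
\min_{\mu\in\Omega(\cM)}(y-\mu)^TK(y-\mu)
=\theta(y_1-y_2)^2\,\frac{1-t}{2-t}.
\]
Maximizing $\ell$ over $\mu$ and $\theta$ therefore leaves a constant
plus
\[
7\log(2-t)-6\log(1-t)+\log(1-4t).
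\]
On $[0,1/4)$ the derivative of this function is at most
$-7/2+2/(1-t)<0$. So the unique joint maximizer has $\tau=0$, and its
mean component is $\mu^*$, for almost every $y$.

\section{Discussion}

The proof of Theorem~\ref{thm:main} has two debts besides the use of
loops. Constancy on blocks of the inner sums in \eqref{eq:lik} is the
invariance condition of \citet{kruskal} written in coordinates, and for
an adjacency matrix it is the familiar description of equitable
partitions [\citet{cg}]. Also, \citet{gl} perturb a matrix in the
direction $T^u$ in the proof of their Proposition~3, and restrict to
diagonal and to constant-diagonal submodels in the proof of their
Proposition~4. The matrices in (B) combine these two devices.

The saving comes from working with the partition from the outset. Their
Propositions~3 and~4 hold for arbitrary linear spaces of means, a
generality that the theorem does not need. Between two monochrome blocks
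the scale factors of an RCOR matrix are constant, so its nonlinear form
plays no part in sufficiency. Along the directions $T^u$ from the
identity the two model types agree, so it plays no part in necessity
either. Indeed, the proof shows that Theorem~\ref{thm:main} holds for
any family of positive definite matrices that has the zeros prescribed
by $G$ and satisfies (A) and (B).

\end{document}
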